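\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\newcommand{\pn}{\mathsf{pn}}
\newcommand{\dist}{\operatorname{dist}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{The Degree Threshold for Low Ply Drawings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a straight-line drawing of a graph, surround every vertex by the open disk whose radius is half the length of the longest edge at that vertex. The \emph{ply-number} of the drawing is the maximum number of these disks that contain a single point. It was known that binary trees can be drawn with constant ply-number and that $10$-ary trees cannot.

We settle all the remaining cases. Every ternary tree has a drawing with ply-number at most $54$, whereas every drawing of the complete $4$-ary tree with $n$ vertices has ply-number $\Omega(\log n)$, which is tight. Thus the worst-case ply-number of trees with maximum degree $\Delta$ is $\Theta(1)$ for $\Delta\le 4$ and $\Theta(\log n)$ for every fixed $\Delta\ge 5$.
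\end{abstract}

\section{Introduction}

Consider a straight-line drawing $\Gamma$ of a graph $G$, with crossings allowed. The \emph{ply-disk} $D_v$ of a vertex $v$ is the open disk around $v$ whose radius $r_v$ is half the maximum length of an edge at $v$. We write $\pn(\Gamma)$ for the maximum number of ply-disks through one point of the plane, and $\pn(G)$ for the minimum of $\pn(\Gamma)$ over all drawings of $G$. These are the \emph{ply-numbers} of $\Gamma$ and of $G$.

The notion goes back to the study of road networks by Eppstein and Goodrich~\cite{eg}. Di Giacomo et al.~\cite{dg} turned it into a drawing criterion, and proved that binary trees have ply-number at most $2$ and that trees of height $h$ have ply-number at most $h+1$. Angelini et al.~\cite{abb} showed that the ply-number of complete $10$-ary trees is unbounded, by an induction that at least squares the height for each additional unit of ply. They also drew every $5$-ary tree with ply-number $O(\log n)$ in polynomial area. Goodrich and Johnson~\cite{gj} extended the latter result: a tree with maximum degree $\Delta$ has a drawing with ply-number $O(\log n)$ and area $n^{O(\Delta)}$.

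Little was known between arity $2$ and arity $10$. Large complete $4$-ary trees have no \emph{empty-ply} drawing, that is, no drawing in which each ply-disk contains just one vertex~\cite{acd}, but this does not exclude a constant ply-number. The experiments of De Luca et al.~\cite{dl} have been read as evidence that already ternary trees have unbounded ply-number; see~\cite{gj}. Two questions thus remained, the first of which is posed in both~\cite{abb} and~\cite{gj}:

\begin{enumerate}[(i)]
\item \emph{For which $k$ between $3$ and $9$ do the $k$-ary trees have bounded ply-number?}
\item \emph{When the ply-number is unbounded, is $\log n$ its true order of growth?}
\end{enumerate}

We answer both. After fixing notation in Section~\ref{se:prelim}, we prove in Section~\ref{se:ternary} that ternary trees have bounded ply-number. In Section~\ref{se:lower} we prove that the complete $4$-ary tree of height $h$ has ply-number $\Omega(h)$. This lowers the arity in the theorem of Angelini et al.\ from $10$ to the best possible value, and it shows that the logarithmic upper bounds of~\cite{abb,gj} are optimal up to a constant factor. Section~\ref{se:conclusions} lists what remains open.

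Our lower bound starts from the tension exploited in~\cite{abb}: edges that shrink faster than by a factor of $3$ per level trap a subtree in a ply-disk, while edges that shrink slowly need too much area. To get below arity $9$ we also account for the area that the ply-disks themselves take away. This is in the spirit of the dimension bounds of Koskela and Rohde~\cite{kr} for mean porous sets and for domains with a quasihyperbolic boundary condition. We need explicit constants, however, and obtain them from a potential argument that does not use those results.

\section{Preliminaries}\label{se:prelim}

A rooted tree is \emph{$k$-ary} if each vertex has at most $k$ children. A tree with maximum degree at most $k+1$ becomes $k$-ary when rooted at a leaf. We denote by $T_k^h$ the complete $k$-ary tree of height $h$. Deleting vertices or edges enlarges no ply-disk, so the ply-number is monotone under taking subgraphs. We identify vertices with their positions. Every edge $(u,v)$ satisfies
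\begin{equation}\label{eq:edge}
|u-v|\le 2\min\{r_u,r_v\}.
\end{equation}

An \emph{oval} is a compact convex set whose support function $\psi(\theta)$ is smooth and whose radius of curvature $R=\psi+\psi''$ is positive. Let $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. We use the following standard facts~\cite{sch}. The boundary point with outer normal $\omega$ is $p=\psi\omega+\psi'\omega^\perp$. The map $(\theta,z)\mapsto p+z\omega$ has Jacobian $R+z$. The quantities $\psi$, $p$, and $R$ are linear under Minkowski combinations. Finally, if $R\ge\rho$ for all $\theta$, then the oval contains the disk of radius $\rho$ that touches it from inside at any given boundary point (Blaschke's rolling theorem).

A set is \emph{$t$-separated} if its points are at mutual distance at least $t$. Logarithms are natural.

\section{Constant-Ply Drawings of Ternary Trees}\label{se:ternary}

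Like the drawings in~\cite{dg,gj}, our drawing is self-similar. However, it repeats only after three levels, and it keeps vertices together in bundles of nine. This lets every branch run radially out of a large disk, with edges shrinking by a factor of $3$.

\begin{theorem}\label{th:ternary}
Every ternary tree, and hence every tree with maximum degree at most $4$, has ply-number at most $54$.
\end{theorem}

\begin{proof}
A \emph{host} is a closed disk with a distinguished direction. Let $\beta=0.118$. A host with center $c$ and radius $\rho$ has $27$ \emph{children}, defined as follows. For $j=-13,\dots,13$, let $\omega_j$ be the unit vector at angle $j\beta$ from the direction of the host. The $j$-th child has center $c+\rho\omega_j$, radius $\rho/18$, and direction $\omega_j$. We start from one host and generate all its descendants.

The \emph{envelope} of a host of radius $\rho$ is the concentric closed disk of radius $18\rho/17$. It contains the envelopes of the children, and hence all the descendants. Siblings have disjoint envelopes, since $\sin(\beta/2)>1/17$ and $26\beta<\pi$. Moreover, a host is disjoint from the envelopes of its grandchildren. Indeed, if the host has radius $18$, then these envelopes have radius $1/17$, and their centers are at squared distance at least
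\[
325+36\cos(13\beta)>326.3>(18+1/17)^2
\]
from its center. So two hosts meet only if one is a child of the other, and no point lies in three hosts.

For each host, place nine vertices at its center $c$. Place their $27$ children at the points $c+\frac23\rho\omega_j$, one for each $j$. Place the three children of the $j$-th of them at $c+\frac89\rho\omega_j$. The nine children of these three vertices are the nine vertices at the center $c+\rho\omega_j$ of the $j$-th child host. The descendants of any vertex form an infinite complete ternary tree.

The three kinds of edges have lengths $\frac23\rho$, $\frac29\rho$, and $\frac19\rho$. Thus the ply-disks at $c$, at $c+\frac23\rho\omega_j$, and at $c+\frac89\rho\omega_j$ have radii at most $\rho$, $\rho/3$, and $\rho/9$, respectively, and their closures lie in the host. Seen from $c$, the disks of the second and of the third kind subtend angles $\pi/3<9\beta$ and $2\arcsin\frac18<3\beta$. Hence a point lies in at most $9+9+3\cdot3=27$ of the closed disks belonging to one host, and in at most $54$ closed disks overall.

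Now restrict the drawing to a copy of the given finite tree. Any $55$ of its closed ply-disks have empty intersection. By compactness this persists under a sufficiently small perturbation, which we use to bring the vertices into distinct points in general position.
\end{proof}

\section{A Logarithmic Lower Bound for 4-ary Trees}\label{se:lower}

This section is devoted to the following theorem.

\begin{theorem}\label{th:lower}
There is a constant $c>0$ such that, for every $h\ge1$, every straight-line drawing of $T_4^h$ has a leaf that lies in at least $ch$ ply-disks. In particular, $\pn(T_4^h)=\Theta(h)$.
\end{theorem}

The idea is that branches that stay clear of the ply-disks of $n$ consecutive levels can reach only about $\kappa^n$ essentially different places, where $\kappa<4$. We prove this in Subsections~\ref{sse:moves} and~\ref{sse:potential}, and we deduce the theorem in Subsection~\ref{sse:leaves}. Throughout, we let
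\[
\gamma=\tfrac{37}{50},\quad \alpha=2-\gamma=\tfrac{63}{50},\quad
\tau=\tfrac{1-\gamma}{\gamma}=\tfrac{13}{37},\quad
\nu=\tfrac{1-\gamma}{\alpha}=\tfrac{13}{63},\quad
\kappa=6.5^{\gamma}<3.996,
\]
\[
b(a)=6.5\,a^{-63/37},\qquad Q(y)=\frac{y-\tau}{y+\nu y^2}\quad(y>0).
\]
Note that $b(a)>1$ for $0<a\le3$. The function $Q$ is negative for $y<\tau$, increases up to $y=63/37$, and attains there its maximum value $37/63$.

\subsection{Moving from a Disk to the Next}\label{sse:moves}

A pair $(D,D')$ of open disks with radii $r$ and $r'$ is a \emph{step} if $r\le3r'$ and the centers are at distance at most $2\min\{r,r'\}$. A \emph{chain} is a finite sequence of disks in which consecutive disks form steps. We first interpolate a step by a continuous motion.

Fix a disk $D$ with a weight $\lambda_D>0$. A \emph{move} is a smooth family of ovals $C_t$, with $t$ in a compact interval, together with smooth non-decreasing weights $\lambda_t\ge\lambda_D$. Let $V=\partial\psi/\partial t$ be the normal speed. The \emph{reach} at $(t,\theta)$ is the smallest $z\ge0$ such that
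\[
\lambda_D\dist(p+z\omega,D)\le\lambda_t z,
\]
or $\infty$ if there is none. The inequality then also holds for all larger $z$. The move is \emph{safe} if
\begin{equation}\label{eq:safe}
\frac VR\,Q\Bigl(\frac zR\Bigr)\le\frac{d}{dt}\log\lambda_t
\end{equation}
whenever $V>0$ and $z>0$ is at most the reach. This is the condition under which the potential of Subsection~\ref{sse:potential} does not grow.

\begin{lemma}\label{le:moves}
Let $(D,D')$ be a step with $D'\not\subseteq D$, let $a=r/r'$, and let $\eta>0$. There is a finite sequence of safe moves with the following properties.
\begin{enumerate}[(a)]
\item All ovals lie in $\overline D\cup\overline{D'}$. The weights never decrease along the sequence and are at most $b(a)\lambda_D$.
\item Each move after the first starts with the last oval of the previous move, and the last move ends with $\overline{D'}$.
\item The first oval either is $\overline D$, or it meets $\overline D$, has diameter at most $\eta$, and has weight at least $2\lambda_D$.
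\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\lambda_D=1$ and $r'=1$. Let $u$ be the center of $D$, and let $d\le2$ be the distance between the centers. We distinguish three cases.

\smallskip
In {\bf Case 1} we have $a\ge1$, and $a\ge1.07$ or $d\le1$. The two boundary circles then cross in two points. We move through the disks whose boundaries pass through these points, with the center going from that of $D$ to that of $D'$. All these disks lie in $\overline D\cup\overline{D'}$.

Take the line of centers as the horizontal axis, oriented towards $D'$, with the origin on the common chord. If the chord has length $2k$, the disks have center $(-k\cot\varphi,0)$ and radius $R=k/\sin\varphi$, for increasing $\varphi\in(0,\pi)$. Put $x=\cos^2(\varphi/2)$. By the law of cosines, $x$ decreases from $x_1=\frac{(a+d)^2-1}{4ad}>\frac12$ to $x_2=\frac{a^2-(d-1)^2}{4d}$, so that
\begin{equation}\label{eq:x}
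\frac{x_1}{x_2}=\frac{a+d+1}{a(a-d+1)},\qquad x_2=\frac{a^2-1}{4d}+\frac{2-d}4 .
\end{equation}
We use the time $t=-\log x$. Since $dt=\tan(\varphi/2)\,d\varphi$ and
\[
\frac{\partial\psi}{\partial\varphi}=R\,\frac{\cos\theta-\cos\varphi}{\sin\varphi}\le R\tan(\varphi/2),
\]
we have $V/R\le1$. The point of the moving disk farthest from $u$ is $(2R(1-x),0)$, and $D$ contains the origin. Hence the reach is at most $2R(1-x)/(\lambda_t-1)$.

If $a\ge1.3$, we take $\lambda_t=(x_1/x)^{37/63}$, which is safe since $Q\le37/63$. By~\eqref{eq:x}, $x_1/x_2\le\frac{a+3}{a(a-1)}$. So it suffices that
\[
\log6.5-\Bigl(\frac{63}{37}-\frac{37}{63}\Bigr)\log a-\frac{37}{63}\log\frac{a+3}{a-1}
\]
is positive on $[1.3,3]$. Its derivative changes sign at most once, from positive to negative, since $(a+3)(a-1)/a$ increases. Its values at $1.3$ and at $3$ exceed $0.015$ and $0.001$, respectively.

If $a<1.3$, we take $\lambda_t=x^{-37/63}$ as long as $x\ge1/3$. For $x\le1/3$ we continue with a second move, with weights
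\[
g(x)=1+\frac{2(1-x)}{y},\qquad\text{where } y=\tau+3.3x<\tfrac{63}{37}.
\]
The weight does not drop at the switch, as $g(1/3)>1.91>3^{37/63}$. In the second move the reach is at most $yR$, so it is safe if
\[
-x\frac{g'(x)}{g(x)}=\frac{3.3x}y-\frac{1.3x}{y+2-2x}
\quad\text{is at least}\quad
Q(y)=\frac{3.3x}y-\frac{3.3\nu x}{1+\nu y}.
\]
This simplifies to $\nu(2\tau+6.6)\ge1.3$, which is true. In particular, $g$ is decreasing.

It remains to bound the final weight. If $d\le1$, then $x_2\ge1/4$ by~\eqref{eq:x}, and $g(1/4)<3<b(a)$. Otherwise $a\ge1.07$, and the final weight is at most $g(x)$ for $x=(a^2-1)/8<0.087$. As a function of this $x$, the quantity $\log(b(a)/g(x))$ has derivative
\[
-\frac{63/74}{x+1/8}+\frac1{x+\tau/3.3}-\frac{1.3}{2+\tau+1.3x}\ \ge\ \frac{11/74}{x+1/8}-0.56\ >\ 0 .
\]
So we only need to check $a=1.07$, where $g(x)<5.78$ and $b(a)>5.79$.

\smallskip
In {\bf Case 2} we have $1\le a<1.07$ and $d>1$. The two disks may now be tangent, and we grow $D'$ from a point by means of slightly flattened ovals. Let $D'$ have center $(1,0)$ and let $u=(1-d,0)$, so that the origin lies in $\overline D$. Put $\sigma=1+\cos\theta$ and $s=1-\cos\theta$. The support function of $\overline{D'}$ is $\sigma$. Let $A$ be the oval with support function $\sigma-\sigma^2/10$. It contains the origin, lies in $\overline{D'}$, and has radius of curvature $R_A=1-0.3(2s-s^2)\ge0.7$. Let $\lambda^*=b(a)e^{-1/20}$. Since $b(1.07)>5.79$ and $b'<-9$ on $[1,1.07]$, we have $\lambda^*\ge5.5+5(1.07-a)$.

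We claim that
\begin{equation}\label{eq:reach}
\dist(p+z\omega,D)\le\lambda^*z
\end{equation}
holds for the oval $A$ with $z=0.35R_A$, and for the oval $\overline{D'}$ with $z=0.43$. In both cases $0.2\le z\le0.43$. Hence $a+\lambda^*z\ge1.07+5.5z$. Also, $p+z\omega$ has abscissa greater than $-d/2$, and so it is at least as close to $u$ as to $u_0=(-1,0)$. It therefore suffices to show that $|p+z\omega-u_0|\le1.07+5.5z$.

For $\overline{D'}$ this follows from $3+0.43\le1.07+5.5\cdot0.43$. For $A$, the coordinates of $p+z\omega-u_0$ in the basis $\omega,\omega^\perp$ are $2.95-1.81s+0.005s^2$ and $-(1.6+0.2s)\sin\theta$, while $1.07+5.5z=2.995-1.155s+0.5775s^2$. Using $\sin^2\theta=2s-s^2$ and $s\ge0$, we get
\begin{align*}
&(1.07+5.5z)^2-|p+z\omega-u_0|^2\\
&\quad=0.267525-1.35945s+2.76765s^2-0.755925s^3+0.37348125s^4\\
&\quad\ge(0.26-1.36s+2s^2)+s^2(0.76-0.76s+0.37s^2).
\end{align*}
Both quadratics have negative discriminant, which proves the claim.

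The first move is $C_t=tA$, for $t$ from a sufficiently small $t_0>0$ to $1$, with constant weight $\lambda^*$. The function $\dist(\cdot,D)$ is convex and vanishes at the origin. So, by~\eqref{eq:reach}, the reach is at most $0.35R<\tau R$, and the move is safe.

The second move is $C_t=(1-t)A+t\overline{D'}$, for $t\in[0,1]$, with weights $\lambda^*e^{t^2/20}$. Here $V=\sigma^2/10$ and $R=(1-t)R_A+t\ge R_A$. By convexity and~\eqref{eq:reach}, the reach is at most $0.35R+0.08t$. Furthermore $\sigma\le2.05R_A$, because $2.05R_A-\sigma=0.05-0.23s+0.615s^2>0$. Thus the left side of~\eqref{eq:safe} is at most
\[
\frac{\sigma^2}{10R}\cdot\frac{0.08t}{0.35R}\le\frac{2.05^2\cdot0.08}{3.5}\,t\le\frac t{10},
\]
and the move is safe. Its final weight is $b(a)$.

\smallskip
In {\bf Case 3} we have $a<1$. We first go from $D$ to the disk of radius $r$ concentric with $D'$, unless this disk is $D$ itself. By the previous cases this raises the weight to at most $6.5$. We then inflate this disk to $D'$, with weight proportional to $R^{37/63}$. This is safe since $Q\le37/63$, and the final weight is at most $6.5a^{-37/63}\le b(a)$.
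\end{proof}

\subsection{How Many Places Can Chains Reach?}\label{sse:potential}

In a chain $D_0,D_1,\dots$ with radii $r_0,r_1,\dots$, we give $D_i$ the weight $6.5^i(r_i/r_0)^{63/37}$. Each step multiplies the weight by $b(r_i/r_{i+1})>1$. The next lemma is the core of the proof. Its bound does not depend on the number of chains.

\begin{lemma}\label{le:potential}
Consider finitely many chains that start with the same disk $D_0$ and whose weights are all at most $\Lambda$. Let $O$ be the union of the closures of their disks, and let $B\supseteq O$ be a closed disk. Then
\[
\int_{B\setminus O}\bigl(\Lambda\dist(x,O)\bigr)^{-\gamma}dx\ \le\ \int_{B\setminus\overline{D_0}}\dist(x,D_0)^{-\gamma}dx .
\]
\end{lemma}

\begin{proof}
For a finite family of ovals $C$ with weights $\lambda_C$, define
\[
f(x)=\min_C\lambda_C\dist(x,C),\qquad \Phi=\int_{B\cap\{f>0\}}f(x)^{-\gamma}dx .
\]
We start with the single oval $\overline{D_0}$ of weight $1$, insert further ovals in order of increasing weight, and show that the \emph{potential} $\Phi$ essentially never grows.

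Fix $\eta>0$ and apply Lemma~\ref{le:moves} to every step $(D,D')$ with $D'\not\subseteq D$. Multiply the weights along each chain by a factor that increases from $1$ to at most $1+\eta$, with positive derivative during the moves, in such a way that every move starts and ends at a weight with rational logarithm. The ratios $\lambda_t/\lambda_D$ do not decrease, so the moves remain safe. Reparametrize every move by $t=\log\lambda_t$. Then~\eqref{eq:safe} reads $VQ(z/R)\le R$. Let $\delta>0$ be small and such that all moves start and end at multiples of $\delta$. The constants in the $O(\cdot)$ terms may depend on the moves, but not on $\delta$.

We proceed in rounds $j=0,1,2,\dots$, where round $j$ handles the weight $\lambda=e^{j\delta}$. We first insert, simultaneously, all ovals of weight $\lambda$ that are not the first oval of their move. We then insert the first ovals of weight $\lambda$.

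A first oval is either contained in an oval that is already present, and changes nothing, or it is a small oval $C$ as in Lemma~\ref{le:moves}(c). In the latter case $\lambda_D\dist(x,D)\le\frac\lambda2(\dist(x,C)+\eta)$, so $f$ changes only within distance $\eta$ of $C$. Then $\Phi$ grows by at most an absolute constant times $\eta^{2-\gamma}$. This happens at most once per step.

Consider now a simultaneous insertion. Let $U$ be the union of the new ovals, let $O^-$ be the union of the old ones, and let $f$ refer to the old ones. All old weights are at most $\lambda^-=\lambda e^{-\delta}$. Hence $f$ is $\lambda^-$-Lipschitz and $f\le\lambda^-\dist(\cdot,O^-)$.

The integrand increases only at points $x\in B\setminus U$ with $\lambda\dist(x,U)<f(x)$. Write such a point as $p+z\omega$, where $p$ is a nearest point of $U$. Every new oval through $p$ has outer normal $\omega$ at $p$, and we assign $p$ to one such oval $C$. By the Lipschitz property, $p\notin O^-$, and the values of $z$ that occur for this $p$ form an interval with endpoints $0$ and $Z>0$. The disk $D$ to which the move of $C$ refers is contained in an old oval of weight at most $\lambda_D$. So $f\le\lambda_D\dist(\cdot,D)$, and $Z$ is at most the reach.

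Let $w>0$ be minimal with $p-w\omega\in O^-$. The oval that precedes $C$ in its move is old. Its boundary point with normal $\omega$ is $p-\delta V\omega-\delta\frac{\partial V}{\partial\theta}\omega^\perp+O(\delta^2)$. By the rolling theorem,
\begin{equation}\label{eq:w}
w\le\delta\max\{V,0\}+O(\delta^2).
\end{equation}
For small $\delta$, the points $p+z\omega$ with $-w<z<0$ lie in $C\setminus O^-$, so they leave the domain of integration. These inner segments are disjoint for different $p$. Indeed, by the rolling theorem, $p$ is the unique point outside the interior of $U$ that is nearest to $p+z\omega$.

For all $z>-w$ we have $f(p+z\omega)\le\lambda^-(z+w)$. In the coordinates $(\theta,z)$ of $C$, the gain on the outer segment minus the loss on the inner segment is therefore at most
\[
\int_0^Z\frac{R+z}{(\lambda z)^{\gamma}}\,dz-\int_{-w}^Z\frac{R+z}{(\lambda^-(z+w))^{\gamma}}\,dz
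=\lambda^{-\gamma}\bigl(J(0)-e^{\gamma\delta}J(w)\bigr),
\]
where $J(w)=\int_0^{Z+w}(R-w+y)\,y^{-\gamma}dy$. Direct computation gives
\[
J(0)=\frac{Z^{1-\gamma}(R+\nu Z)}{1-\gamma},\qquad
J'(w)=(Z+w)^{-\gamma}\Bigl(R-\frac Z\tau-\frac w{1-\gamma}\Bigr),
\]
and hence $J'(0)=-\gamma J(0)\,Q(Z/R)/R$.

If $Z\le\tau R/2$ and $\delta$ is small, then $J'\ge0$ on $[0,w]$, and the balance is non-positive. Otherwise $Z$ is bounded away from $0$, and so
\[
J(w)=J(0)\Bigl(1-\gamma w\,\frac{Q(Z/R)}R\Bigr)+O(\delta^2)\ \ge\ J(0)(1-\gamma\delta)-O(\delta^2),
\]
by~\eqref{eq:w} and the safety of the move. In both cases the balance is at most $O(\delta^2)$. Integrating over $\theta$ and summing over the new ovals, we see that $\Phi$ grows by at most $O(\delta^2)$.

There are $O(1/\delta)$ rounds. At the end, all ovals lie in $O$ and every disk of the chains lies in an oval, so $0<f\le(1+\eta)\Lambda\dist(\cdot,O)$ outside $O$. The lemma follows by letting first $\delta\to0$ and then $\eta\to0$.
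\end{proof}

Next we turn this bound on areas into a bound on the number of points. Some care is needed, since a point may lie in a very thin gap between disks.

\begin{lemma}\label{le:cover}
Consider finitely many chains with at most $n\ge1$ steps each, which start with the same unit disk $D_0$ and lie in the concentric disk of radius $L$. Let $K$ be a finite set that meets none of their open disks. Suppose that each point of $K$ is within distance $\varepsilon$ of one of these disks of radius at most $\varepsilon$. Then every $\varepsilon$-separated subset of $K$ has $O(nL^2\kappa^n)$ points, with an absolute implied constant.
\end{lemma}

\begin{proof}
For each $x\in K$ keep one chain, cut off at the disk given by the hypothesis. All weights are then at most $\Lambda=6.5^n\varepsilon^{63/37}$; in particular $\Lambda\ge1$. Let $M$ be a large absolute constant. If $\varepsilon\ge1/M$, the statement is trivial. Otherwise, let $N(t)$ be the maximum size of a $t$-separated subset of $K$. We prove that
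\begin{equation}\label{eq:N}
N(t)\le Et^{-\alpha}\quad\text{for }\varepsilon\le t\le1,\qquad\text{where } E=C_MnL^2\Lambda^\gamma
\end{equation}
and $C_M$ depends only on $M$. This suffices, as $\Lambda^\gamma\varepsilon^{-\alpha}=\kappa^n$. For $t\ge1/M$ the bound is trivial. Let $t<1/M$, and assume~\eqref{eq:N} for $Mt$. Take a $t$-separated subset of $K$. Call a point of it \emph{close} if it is within distance $t$ of a disk of radius at least $Mt$ in the chains, and \emph{free} otherwise.

We first count the close points. For each close point $x$ there is an open disk of radius $Mt$ that misses $K$ and whose center $c_x$ satisfies $Mt\le|c_x-x|\le(M+1)t$. Cover $K$ by $O(N(Mt))$ sets of diameter at most $Mt/2$. In each set, split the close points into six classes so that, within a class, all vectors $c_x-x$ make an angle of at most $\pi/6$ with one unit vector $\omega$. Split each class further by $O(M)$ strips of width $t$ parallel to $\omega$.

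Let $x$ and $x'$ be in the same part, with $s=\langle x'-x,\omega\rangle\ge0$. As $s\le|c_x-x|/2$, the law of cosines gives $|x+s\omega-c_x|\le|c_x-x|-s/2$. Hence $Mt\le|x'-c_x|\le(M+2)t-s/2$, that is, $s\le4t$. So each part has $O(1)$ points, and the number of close points is at most
\[
O(M)\,N(Mt)\le O(M^{1-\alpha})\,Et^{-\alpha}.
\]
Since $\alpha>1$, we can fix $M$ so that this is at most $Et^{-\alpha}/2$.

Now let $x$ be free. The first disk of its chain that is within distance $t$ of $x$ has radius less than $Mt$, so it is not $D_0$. Let $P_x$ be the part of the chain before this disk. The closures of consecutive disks meet, so the distance from $x$ to the union of $P_x$ is more than $t$ and at most $(2M+1)t$.

Draw an arc from $x$ to another free point $x'$ if a disk of $P_x$ is within distance $t$ of $x'$. Such a disk has radius less than $Mt$, so all outdegrees are $O(nM^2)$. Hence there is an independent set $I$ that contains a fraction $\Omega(1/(nM^2))$ of the free points. Let $O$ be the union of the closed disks of the chains $P_x$ with $x\in I$. The open disks of radius $t/2$ around the points of $I$ are pairwise disjoint, miss $O$, and lie within distance $(2M+2)t$ of $O$. Lemma~\ref{le:potential}, with $B$ of radius $L+2$, yields
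\[
|I|\cdot\frac{\pi t^2}4\cdot\bigl((2M+2)\Lambda t\bigr)^{-\gamma}=O(L^2).
\]
So, for $C_M$ large enough, there are at most $Et^{-\alpha}/2$ free points. This proves~\eqref{eq:N}.
\end{proof}

\subsection{Counting the Leaves}\label{sse:leaves}

A \emph{disk forest} of height $h$ consists of finitely many copies of $T_4^h$ placed in the plane, with an open disk $D_v$ of radius $r_v>0$ around each vertex $v$, such that~\eqref{eq:edge} holds for all edges. When we pass to a subforest, we keep the radii. For a leaf $x$, let $m(x)$ be the number of disks that contain $x$. Let $v_0,\dots,v_h=x$ be the path from its root, and put
\[
S_i=S_i(x)=r_{v_i}+\dots+r_{v_h},\qquad S_{h+1}=0 .
\]
By~\eqref{eq:edge}, $|x-v_i|\le2S_{i+1}$.

Let $q\in(0,1/2]$ be a constant to be chosen later. The \emph{mass} of a set of leaves is the sum of $q^{m(x)}$ over its elements. Let $G(h)$ be the supremum of the mass of all the leaves, over disk forests of height $h$ with a single tree. Let $F(h)$ be the supremum, over disk forests of height $h$, numbers $s>0$, and squares of side $s$, of the mass of the leaves that lie in the square and satisfy $s\le S_0<2s$. We bound $F$ and $G$ in terms of each other.

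\begin{lemma}\label{le:G}
There is an absolute constant $C_0\ge1$ such that
\[
G(h)\le C_0\sum_{l=0}^h(l+1)^2F(h-l).
\]
\end{lemma}

\begin{proof}
For a leaf $x$, let $l(x)$ be the smallest $l$ with $r_{v_l}\ge S_0/(2(l+1)^2)$. Since $\sum_{l\ge0}1/(2(l+1)^2)<5/6$, this index exists and $S_{l(x)}\ge S_0/6$.

Fix $l$. For a power of two $s$, let $X_s$ be the class of leaves with $l(x)=l$ and $s\le S_0<2s$. Let $W_s$ be the forest of the subtrees rooted at their ancestors of depth $l$. These leaves lie within distance $4s$ of the root and satisfy $s/6\le S_l<2s$. So the mass of $X_s$, computed in $W_s$, is $O(F(h-l))$. We show that the larger classes provide further disks that contain these leaves.

Choose an integer $k=O((l+1)^2)$ with $2^k\ge4(l+1)^2(2l+2)^{l+1}$. Let $x\in X_s$, and let $v'_0,v'_1,\dots$ be the path to a leaf of a class $X_{s'}$ with $s'>2^ks$. Put $\mu_j=\max\{2s,r_{v'_0},\dots,r_{v'_{j-1}}\}$. Then $|x-v'_j|\le(2l+2)\mu_j$ for $j\le l$, and
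\[
\mu_{l+1}\ge\frac{s'}{2(l+1)^2}>(2l+2)^{l+1}\mu_0 .
\]
So there is a last $j\le l$ with $\mu_{j+1}>(2l+2)\mu_j$. The disk of $v'_j$ has radius $\mu_{j+1}$, and thus it contains $x$. This radius lies in $[2^{-k}s',2s')$, by the choice of $j$. It also exceeds $2s$, so $v'_j$ is not a root of $W_s$, and hence it is not in $W_s$ at all.

Consequently, if there are $i$ non-empty classes $X_{s'}$ with $s'>s$, then each leaf of $X_s$ lies in at least $\lfloor i/(k+1)\rfloor$ distinct disks outside $W_s$. The total mass for the given $l$ is therefore at most
\[
O(F(h-l))\sum_{i\ge0}q^{\lfloor i/(k+1)\rfloor}=O\bigl((l+1)^2F(h-l)\bigr),
\]
as required.
\end{proof}

\begin{lemma}\label{le:F}
There is an absolute constant $C_1$ and, for every integer $H\ge1$, a constant $B_H$ independent of $q$ and $h$, such that
\[
F(h)\le\bigl(C_1H^6\kappa^H+qB_H\bigr)F(h-H)+qB_H\max\{1,G(0),\dots,G(h-1)\},
\]
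where the first term is omitted if $h<H$.
\end{lemma}

\begin{proof}
Fix a forest, a number $s$, and a square as in the definition of $F(h)$. All ancestors of the leaves under consideration lie within distance $4s$ of the square. Call $i$ a \emph{drop} of a leaf if $S_i>20S_{i+1}$; the index $h$ is always a drop. We split the leaves according to three cases.

\smallskip
In {\bf Case 1} the first drop $i$ of the leaf $x$ is less than $H$. Then $20^{-H}s/2\le r_{v_i}<2s$ and $|x-v_i|<r_{v_i}/9$. Group these leaves by $i$, by the power of two $\rho$ with $\rho\le r_{v_i}<2\rho$, and by the cell containing $v_i$ in a grid with cells of diameter $\rho/2$. The number of groups is bounded in terms of $H$.

Suppose that $k$ distinct vertices occur as $v_i$ in a group. Each of their disks contains every leaf of the group, since $2\rho/9+\rho/2<\rho$. So the mass of the group is at most $kq^k\cdot4G(h-i-1)$ if $i<h$, and at most $kq^k$ if $i=h$. As $kq^k\le q$, this gives the second term of the bound.

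For all other leaves we have $h\ge H$ and $20^{-H}s\le S_H<2s$. Fix one of the $O(H)$ possible powers of two $s'$ with $s'\le S_H<2s'$. In the forest obtained by deleting all vertices of depth less than $H$, the leaves with this $s'$ in any square of side $s'$ have mass at most $F(h-H)$.

\smallskip
In {\bf Case 2} the leaf lies in the disk of some vertex of depth less than $H$. This gives an extra factor $q$, and the number of squares needed is bounded in terms of $H$. We obtain the term $qB_HF(h-H)$.

\smallskip
In {\bf Case 3} the leaf lies in no such disk. Let $K$ be the set of these leaves, for the given $s'$. It suffices to cover $K$ by $O(H^5\kappa^H)$ squares of side $s'$. This is trivial if $s'\ge s/8$. Otherwise $S_H<s/4$, so each $x\in K$ has an ancestor $v_i$ with $i<H$ and $r_{v_i}\ge s/(2H)$. We choose one such ancestor for each $x$.

For a vertex $v$ of depth less than $H$, let $D^*_v$ be the open disk around $v$ of radius $\dist(v,K)\ge r_v$. It misses $K$. If $|u-v|\le2\min\{r_u,r_v\}$, then $\dist(u,K)\le\dist(v,K)+|u-v|\le3\dist(v,K)$, and so $(D^*_u,D^*_v)$ is a step.

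Split $K$ into $O(H^2)$ groups so that the chosen ancestors in a group are at mutual distance at most $s/H$. In each group, let $u$ be one of these ancestors. For every $x$ in the group,
\[
D^*_u,\ D^*_{v_i},\ D^*_{v_{i+1}},\ \dots,\ D^*_{v_{H-1}}
\]
is a chain with at most $H$ steps. Its first disk has radius at least $s/(2H)$, and all its disks lie within distance $O(s)$ of $u$. Since $|x-v_{H-1}|\le2S_H<4s'$, its last disk has radius at most $4s'$ and is within distance $4s'$ of $x$. After rescaling, Lemma~\ref{le:cover} applies with $n=H$ and $L=O(H)$. It shows that the group is covered by $O(H^3\kappa^H)$ squares of side $s'$, which concludes the proof.
\end{proof}

The two recurrences now combine to give the lower bound.

\begin{proof}[of Theorem~\ref{th:lower}]
Fix $\mu$ with $\kappa<\mu<4$. Choose $H$ such that $C_1H^6\kappa^H\le\mu^H/2$, and let $C_2=C_0\sum_{l\ge0}(l+1)^2\mu^{-l}$. Then choose $q\le1/2$ such that $qB_H(1+C_2)\le1/2$.

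We show by induction that $F(h)\le\mu^h$ for all $h\ge0$. If this holds for all $j<h$, then $G(j)\le C_2\mu^j$ for all $j<h$, by Lemma~\ref{le:G}. Lemma~\ref{le:F} then gives
\[
F(h)\le\bigl(\tfrac12+qB_H+qB_HC_2\bigr)\mu^h\le\mu^h .
\]
Hence $G(h)\le C_2\mu^h$ for all $h$.

A drawing of $T_4^h$ with its ply-disks is a disk forest. If every leaf lies in at most $m$ ply-disks, then $4^hq^m\le G(h)\le C_2\mu^h$, that is,
\[
m\ \ge\ \frac{h\log(4/\mu)-\log C_2}{\log(1/q)} .
\]
Since also $m\ge1$, we get $m\ge ch$ for a constant $c>0$. The matching upper bound $\pn(T_4^h)\le h+1$ is from~\cite{dg}.
\end{proof}

The tree $T_4^h$ has maximum degree at most $5$, and it can be padded with a path to any larger number of vertices. Theorems~\ref{th:ternary} and~\ref{th:lower}, together with the upper bound of Goodrich and Johnson~\cite{gj}, thus give the full classification.

\begin{corollary}
For fixed $\Delta$, the largest ply-number of an $n$-vertex tree with maximum degree at most $\Delta$ is at most $54$ if $\Delta\le4$, and is $\Theta(\log n)$ if $\Delta\ge5$.
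\end{corollary}

\section{Conclusions and Open Problems}\label{se:conclusions}

We determined the order of the worst-case ply-number of trees for every bound on the degree: it jumps from constant to logarithmic between three and four children per vertex. The lower bound is attained at a vertex of the drawing, so it also holds for the \emph{vertex-ply} of~\cite{acd}. Three questions seem natural.

First, we did not optimize the constants. What is the exact ply-number of ternary trees, and can a constant ply-number be achieved without crossings?

Second, the ratio between the longest and the shortest edge in our ternary drawings is exponential in the height. The question from~\cite{abb} whether all binary trees have constant-ply drawings in polynomial area is not resolved here, and it can now be asked for ternary trees as well.

Finally, our classification is in terms of the maximum degree only. Stars show that individual trees of large degree can have small ply-number, and a structural description of all trees with bounded ply-number is still missing.

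\end{document}
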